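# Lyapunov exponents of abelian square-tiled surfaces from Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright proved that the positive Lyapunov exponents of an abelian square-tiled surface are areas of Schwarz triangles divided by $\pi$. We give a short proof of the full theorem from textbook facts. The stable line over a geodesic is the limit of the period map along that geodesic, and its mean rate of contraction is given by Cauchy's formula for a first derivative. The proof does not use the Kontsevich–Forni formula, the multiplicative ergodic theorem, degrees of line bundles, or the hypergeometric equation.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a finite abelian group generated by $g_1,\dots,g_4$, with $g_1g_2g_3g_4=1$. For $\lambda\in B=\mathbb C\setminus\{0,1\}$ put $(z_1,z_2,z_3,z_4)=(0,1,\lambda,\infty)$. Let
$$Y=\{(\lambda,z)\in B\times\mathbb C: z\neq 0,1,\lambda\}.$$
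Send a loop in $Y$ to $g_1^{n_1}g_2^{n_2}g_3^{n_3}$, where $n_j$ is the winding number of $z-z_j$ about $0$. This defines a $G$-cover $\widetilde Y\to Y$. Filling in the punctures of each fibre gives a family of compact Riemann surfaces $X_\lambda\to\mathbb P^1$, in which $g_j$ fixes the points over $z_j$.

These are the families $\mathcal M_N(A)$ of abelian square-tiled surfaces in [W], where $g_j$ is the $j$-th column of $A$. As in [W], we work over $B$, which is a finite cover of the Teichmüller curve.

The Hodge bundle $H^1$ has fibre $H^1(X_\lambda,\mathbb C)=H^{1,0}\oplus H^{0,1}$. It carries the flat Hermitian form
$$h(\eta_1,\eta_2)=\frac i2\int\eta_1\wedge\overline{\eta_2}.$$
The two summands are $h$-orthogonal, and $h$ is positive on the first and negative on the second. The Hodge norm is given by
$$\|\eta\|^2=h(\eta^{1,0},\eta^{1,0})-h(\eta^{0,1},\eta^{0,1}).$$

The Lyapunov exponents are the exponential growth rates of this norm under parallel transport along almost every hyperbolic geodesic of $B$. We use the usual normalizations. Time is Teichmüller time, so the geodesics through the centre of the unit disc $\mathbb D$ are $s\mapsto e^{i\theta}\tanh s$. Areas are measured in curvature $-1$, so $\operatorname{area}(B)=2\pi$. Triangles may have ideal vertices.

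For a character $\chi$ of $G$ put
$$H_\chi=\{\eta\in H^1: g^*\eta=\chi(g)\eta\text{ for all }g\in G\},$$
and define $t_j\in[0,1)$ by $\chi(g_j)=e^{-2\pi i t_j}$. In the notation of [W], $H_\chi=H^1(\mathbf r)$ and $t_j=t_j(-\mathbf r)$.

**Theorem A** (Wright). *The Hodge bundle is the direct sum of the flat subbundles $H_\chi$, and each has rank at most $2$.*

1. *Suppose $H_\chi^{1,0}$ and $H_\chi^{0,1}$ both have rank one. Then the period map of $H_\chi$ is a Schwarz triangle map. It sends the upper half-plane $\mathbb H\subset B$ biholomorphically onto a hyperbolic triangle $T$, and it sends $0,1,\infty$ to vertices with angles*
$$\pi|1-t_1-t_3|,\qquad \pi|1-t_2-t_3|,\qquad \pi|1-t_4-t_3|.$$
*The Lyapunov exponents of $H_\chi$ are $\pm\ell$, where*
$$\ell=\frac{\operatorname{area}(T)}{\pi}=2\min_{1\le j\le4}\min(t_j,1-t_j).$$
2. *Otherwise $H_\chi$ equals its $(1,0)$ part or its $(0,1)$ part, and all its exponents are zero.*

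### 1.2. Previous proofs

Eskin, Kontsevich and Zorich [EKZ1] computed the exponents for cyclic $G$. They find the orbifold degrees of the extended Hodge line bundles and insert them into the Kontsevich–Forni formula [KZ, Fo]. Bouw and Möller [BM] had used that formula with hypergeometric local systems for related Teichmüller curves.

Wright [W] proved Theorem A. He derives the hypergeometric equation for the periods, applies Schwarz's theorem on ratios of its solutions, and quotes the Kontsevich–Forni formula. The later rank two formula of Kappes [Ka] also starts from the Kontsevich–Forni formula.

In all these arguments the dynamical work lies in that formula. The proofs of it known to me [Fo, BM, EKZ2, FMZ] take the exponents from Oseledets' theorem, compute the Laplacian of the logarithm of a Hodge norm, and convert this Laplacian into a growth rate by integrating over large hyperbolic discs. A more recent approach uses Brownian motion and harmonic measures in place of the discs [DD, YZ].

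### 1.3. What is new

The contribution is the proof, which differs from the earlier ones in two ways.

* **The exponents (§3).** We write down the Oseledets splitting explicitly, as the two boundary values of the period map along a geodesic. One first derivative and Cauchy's formula then give the exponent. This proves the rank two Kontsevich–Forni formula, including the existence of the exponents, with no Laplacian, no curvature and no limit of large discs. To my knowledge this argument is new.
* **The triangle (§4).** Complex conjugation shows that the three real intervals map into geodesics of the period domain. Once the period map has limits at the cusps, the argument principle does the rest. No differential equation, Wronskian or prior local injectivity is needed.

Several ingredients are classical. The dimension count in §2 is that of Chevalley and Weil, as in [EKZ1, W]. The tools of §4 (Euler integrals, Pochhammer cycles and reflection) belong to the classical theory of triangle maps; see [Y]. Writing an exponent as an average along an invariant line field goes back to Furstenberg [Fu], and the first variation of the Hodge norm is studied in [Fo]. Boundary values of equivariant holomorphic maps have been used to prove rigidity theorems [IS]. The mean value property computes averaged exponents in a different setting in [AB].

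We use the Hodge decomposition of a compact Riemann surface, elementary complex analysis and hyperbolic geometry, and the following two theorems.

* **Fatou** [R, Chapter 11]. A bounded holomorphic function on $\mathbb D$ has a radial limit at almost every point of the circle.
* **Hopf and Birkhoff** [H]. The geodesic flow of a hyperbolic surface of finite area is ergodic for Liouville measure. Hence the forward and backward time averages of a bounded measurable function converge almost everywhere to its mean.

## 2. The splitting

The group $G$ acts holomorphically on the whole family. So $H^1=\bigoplus_\chi H_\chi$ is a flat splitting, and $H_\chi=H^{1,0}_\chi\oplus H^{0,1}_\chi$. The trivial character contributes $H^1(\mathbb P^1)=0$.

Let $\chi\ne1$. Then $t(\chi)=t_1+t_2+t_3+t_4$ is a positive integer. The function
$$\Phi=z^{-t_1}(z-1)^{-t_2}(z-\lambda)^{-t_3}$$
has a single-valued branch on $\widetilde Y$, and it transforms by $\chi$. Put $\omega_\lambda=\Phi\,dz$. Every meromorphic form on $X_\lambda$ that transforms by $\chi$ equals $R(z)\,\omega_\lambda$ for a rational function $R$.

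In a local coordinate $u$ with $z-z_0=u^m$ we have $(z-z_0)^a\,dz=m\,u^{m(a+1)-1}du$. So a meromorphic form with this leading term is holomorphic over $z_0$ exactly when $a>-1$. Likewise, a form with leading term $z^a\,dz$ is holomorphic over $\infty$ exactly when $a<-1$.

Since $0\le t_j<1$, it follows that $R\,\omega_\lambda$ is holomorphic exactly when $R$ is a polynomial with $\deg R<t(\chi)-1-t_4$, that is, $\deg R\le t(\chi)-2$. As $H^{0,1}_\chi$ is the conjugate of $H^{1,0}_{\bar\chi}$, we get
$$\operatorname{rank}H^{1,0}_\chi=t(\chi)-1,\qquad \operatorname{rank}H^{0,1}_\chi=t(\bar\chi)-1 .$$

The sum $t(\chi)+t(\bar\chi)$ is the number of nonzero $t_j$. Hence $H_\chi$ has rank at most $2$, and both of its parts have rank one exactly when
$$0<t_j<1\ \text{ for all }j,\qquad t_1+t_2+t_3+t_4=2. \tag{1}$$

In every other case one of the two parts vanishes. Then $\|\eta\|^2=\pm h(\eta,\eta)$ is constant under parallel transport, so the exponents are zero. This proves all of Theorem A except part 1.

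## 3. The exponents

Let $V$ be a two-dimensional complex vector space with a Hermitian form $h$ of signature $(1,1)$. Let $\mathcal D\subset\mathbb P(V)$ be the set of positive lines. In coordinates where $h=|x_1|^2-|x_2|^2$, the map $\zeta\mapsto\mathbb C\cdot(1,\zeta)$ identifies $\mathbb D$ with $\mathcal D$. This makes $\mathcal D$ a hyperbolic plane, on which $U(h)$ acts transitively by isometries.

Let $S=\Gamma\backslash\mathbb D$ be a hyperbolic surface of finite area. Let $\tau:\mathbb D\to\mathcal D$ be holomorphic and equivariant for a homomorphism $\Gamma\to U(h)$. For $p\in\mathbb D$, the splitting $V=\tau(p)\oplus\tau(p)^\perp$ defines a Hodge norm $\|\cdot\|_p$ as in §1.1.

Write $\|d\tau\|$ for the norm of the derivative, using the same hyperbolic metric on both discs. It is a function on $S$. For a unit tangent vector $v$ of $\mathbb D$, let $\gamma_v$ be the geodesic with initial velocity $v$.

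**Theorem B.** *Suppose $\tau$ is not constant, and put*
$$\ell=\frac1{\operatorname{area}(S)}\int_S\|d\tau\|^2\,dA>0 .$$
*For almost every $v$, the line*
$$E(v)=\lim_{s\to+\infty}\tau(\gamma_v(s))\in\overline{\mathcal D}$$
*exists, $V=E(v)\oplus E(-v)$, and*
$$\lim_{s\to\pm\infty}\frac1s\log\|\eta\|_{\gamma_v(s)}=
\begin{cases}-\ell&\text{if }0\ne\eta\in E(v),\\ +\ell&\text{if }0\neq\eta\in E(-v).\end{cases}$$
*In particular, the Lyapunov exponents are $\pm\ell$.*

*Proof.* By Fatou's theorem, $E(v)$ exists for almost every direction at each point. By Fubini's theorem it exists for almost every $v$. It is measurable, equivariant, and constant along orbits of the geodesic flow.

Let $\nu_p(\eta)$ be the length of the $h$-orthogonal projection of $\eta$ to $\tau(p)$. Then $\nu_p(\eta)^2\le\|\eta\|_p^2=2\nu_p(\eta)^2-h(\eta,\eta)$. For $\eta\in E(v)$ we have $h(\eta,\eta)\geq0$, and so
$$\nu_p(\eta)\le\|\eta\|_p\le\sqrt2\,\nu_p(\eta)\qquad\text{for all }p. \tag{2}$$

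Take $0\ne\eta\in E(v)$ and define
$$\varphi(v)=\frac{d}{ds}\Big|_{s=0}\log\nu_{\gamma_v(s)}(\eta).$$
This does not depend on $\eta$, and it is $\Gamma$-invariant. Since $E$ is constant along orbits,
$$\log\nu_{\gamma_v(s)}(\eta)-\log\nu_{\gamma_v(0)}(\eta)=\int_0^s\varphi(\gamma_v'(r))\,dr. \tag{3}$$

We now average $\varphi$ over the directions at a point $p$. Choose coordinates so that $p=0$, $h=|x_1|^2-|x_2|^2$ and $\tau(\zeta)=\mathbb C\cdot(1,f(\zeta))$, where $f:\mathbb D\to\mathbb D$ satisfies $f(0)=0$. Then $\|d\tau\|(p)=|f'(0)|$.

For $v=e^{i\theta}$, the line $E(v)$ is spanned by $\eta=(1,f(e^{i\theta}))$, where $f(e^{i\theta})$ denotes the radial limit. Thus
$$\nu_\zeta(\eta)=\frac{\bigl|1-f(e^{i\theta})\overline{f(\zeta)}\bigr|}{\sqrt{1-|f(\zeta)|^2}} .$$
At $\zeta=e^{i\theta}\tanh s$ we have $f(\zeta)=f'(0)e^{i\theta}s+O(s^2)$. Therefore
$$\varphi(e^{i\theta})=-\operatorname{Re}\Bigl(\overline{f'(0)}\,f(e^{i\theta})\,e^{-i\theta}\Bigr).$$
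In particular $|\varphi|\le1$, by the Schwarz lemma. Cauchy's formula gives
$$\frac1{2\pi}\int_0^{2\pi} f(re^{i\theta})e^{-i\theta}\,d\theta=rf'(0)\qquad(0<r<1).$$
Letting $r\to1$ and using dominated convergence, we obtain
$$\frac1{2\pi}\int_0^{2\pi}\varphi(e^{i\theta})\,d\theta=-|f'(0)|^2=-\|d\tau\|^2(p).$$

So $\varphi$ has mean $-\ell$ on the unit tangent bundle of $S$. The ergodic theorem, together with (2) and (3), gives the limit $-\ell$ on $E(v)$ as $s\to\pm\infty$.

The map $v\mapsto-v$ preserves Liouville measure, and $\gamma_{-v}(s)=\gamma_v(-s)$. Applying the result to $-v$ therefore gives the limit $+\ell$ on $E(-v)$. The two lines are distinct because $\ell>0$. ∎

If $\tau$ is constant, the norm is flat, and both the exponents and the integral vanish. So Theorem B also proves Wright's general rank two formula [W, Theorem 1.2].

## 4. The triangle

Assume (1). Trivialize $H_\chi$ by parallel transport over the universal cover of $B$, with fibre $V$. By §2 the period map is
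$$\tau(\lambda)=H^{1,0}_\chi(X_\lambda)=\mathbb C\cdot[\omega_\lambda]\in\mathcal D .$$
It is equivariant for the monodromy. It is holomorphic, because the integral of $\omega_\lambda$ over a closed curve is holomorphic in $\lambda$: locally, the projection of the curve to the $z$-plane can be kept fixed and away from the $z_j$.

We restrict $\tau$ to a lift of the simply connected set $\Omega=\{\lambda\in B:\operatorname{Im}\lambda\ge0\}$.

### Step 1. Each of $(-\infty,0)$, $(0,1)$, $(1,\infty)$ maps into a geodesic.

The map $(\lambda,z)\mapsto(\bar\lambda,\bar z)$ of $Y$ negates the three winding numbers $n_j$. So it lifts to an antiholomorphic automorphism $\sigma$ of $\widetilde Y$ with $\sigma g=g^{-1}\sigma$ for all $g\in G$.

For real $\lambda$, the map $\sigma$ acts on $X_\lambda$. Put $J\eta=\overline{\sigma^*\eta}$. This antilinear map preserves $H_\chi$, because $\sigma^*$ and complex conjugation each exchange $\chi$ with $\bar\chi$. It preserves holomorphic forms. It satisfies $h(J\eta,J\eta)=h(\eta,\eta)$, because $\sigma$ reverses the orientation of $X_\lambda$.

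As $\lambda$ runs through one of the three intervals, $\sigma|_{X_\lambda}$ varies continuously, so $J:V\to V$ does not change. Thus $J$ induces a single orientation-reversing isometry of $\mathcal D$ that fixes $\tau(\lambda)$ for every $\lambda$ in the interval. An orientation-reversing isometry with a fixed point is a reflection, and its fixed set is a geodesic.

### Step 2. The map $\tau$ is nonconstant and has limits at $0,1,\infty$.

Let $c$ be a path in $X_\lambda$ from a point over $z_i$ to a point over $z_j$, varying continuously with $\lambda$. Its endpoints are fixed by $g_i$ and $g_j$ respectively, so $(1-g_i)(1-g_j)c$ is a cycle. The integral of $\omega_\lambda$ over this cycle is
$$(1-\chi(g_i))(1-\chi(g_j))\int_c\omega_\lambda ,$$
and the factor in front is nonzero by (1). Hence $\int_c\omega_\lambda$ is the value at $[\omega_\lambda]$ of a fixed linear functional on $V$.

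If a ratio of two such integrals is nonconstant, the two functionals are independent. The ratio then equals $M\circ\tau$ for a Möbius isomorphism $M:\mathbb P(V)\to\mathbb P^1$.

Let $\lambda\in\Omega$ with $|\lambda|<\frac12$, and put $\kappa=1-t_1-t_3\in(-1,1)$. We drop the nonzero constant factors that come from choices of branch. The path from $1$ to $\infty$ along the positive real axis gives
$$P(\lambda)=\int_1^\infty z^{-t_1}(z-1)^{-t_2}(z-\lambda)^{-t_3}\,dz .$$
This is holomorphic near $\lambda=0$, and $P(0)>0$.

*If $\kappa\ne0$,* the segment $z=\lambda u$, $0\le u\le1$, gives
$$Q(\lambda)=\lambda^{\kappa}\int_0^1u^{-t_1}(1-u)^{-t_3}(1-\lambda u)^{-t_2}\,du .$$
So, as $\lambda\to0$,
$$Q/P=\lambda^\kappa\,(C+o(1)),\qquad C>0. \tag{4}$$

*If $\kappa=0$,* we use instead the ray $z=-iy$, $y\geq0$, which gives
$$Q(\lambda)=\int_0^\infty y^{-t_1}(y-i\lambda)^{-t_3}(1+iy)^{-t_2}\,dy .$$
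Since $\operatorname{Re}(-i\lambda)\ge0$, we have $|y-i\lambda|\ge\max(y,|\lambda|)$. The integrand is thus bounded by $y^{-t_1}|\lambda|^{-t_3}$ for $y<|\lambda|$, and by $y^{-1-t_2}$ for $y>1$. These two ranges contribute $O(1)$. Between them the integrand is $y^{-1}\bigl(1+O(|\lambda|/y)+O(y)\bigr)$. So
$$Q/P=C\log(1/|\lambda|)+O(1),\qquad C>0. \tag{5}$$

In both cases $Q/P$ is nonconstant and tends to $0$ or $\infty$. Hence $Q/P=M\circ\tau$, the map $\tau$ is nonconstant, and $\tau$ has a limit $\tau(0)\in\overline{\mathcal D}$.

The map $z\mapsto1/(1-z)$ preserves $\Omega$ and permutes $0,1,\infty$ cyclically. Substitute it for both $z$ and $\lambda$. Because $\sum t_j=2$, this turns $\omega_\lambda$ into
$$z^{-t_2}(z-1)^{-t_4}(z-\lambda)^{-t_3}\,dz$$
times a function of $\lambda$ alone, which cancels in ratios. So the same analysis applies at $1$ and at $\infty$, with $t_1$ replaced by $t_2$ and by $t_4$.

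### Step 3. The map $\tau$ is a biholomorphism from $\mathbb H$ onto a triangle.

Identify $\mathcal D$ with $\mathbb D$. By Step 2, $\tau$ is continuous on the closure of $\mathbb H$ in $\mathbb P^1$. Let $K$ be the union of the three geodesics of Step 1, with their endpoints included. Let $\Delta$ be the loop of geodesic segments
$$\tau(0)\to\tau(1)\to\tau(\infty)\to\tau(0).$$

Each of the three geodesics is an arc, so the loop $\tau|_{\partial\mathbb H}$ is homotopic to $\Delta$ within $K$. By the argument principle, for $\zeta\notin K$ the number of solutions of $\tau(\lambda)=\zeta$ in $\mathbb H$, counted with multiplicity, is the winding number of $\Delta$ about $\zeta$.

If the three vertices lay on one geodesic (endpoints included), all these winding numbers would vanish. Then $\tau(\mathbb H)\subset K$, contradicting the open mapping theorem. So $\Delta$ bounds a nondegenerate open triangle $T$. The set $K$ consists of the extensions of its sides, and so it is disjoint from $T$.

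Consequently each point of $T$ is taken exactly once, and no point outside $T\cup K$ is taken. The set $\tau(\mathbb H)$ is open, and the interior of $T\cup K$ is $T$. So $\tau:\mathbb H\to T$ is a biholomorphism.

### Step 4. The angles.

Work in the coordinate $M$ of Step 2. The two sides of $T$ at $\tau(0)$ are arcs of circles or lines. One contains the images of small positive $\lambda$, and the other contains the images of small negative $\lambda$.

If $\kappa\neq0$, then by (4) the sides approach the vertex, which is $0$ or $\infty$, with limiting arguments $0$ and $\pi\kappa$. The angles of a hyperbolic triangle are less than $\pi$, so this angle is $\pi|\kappa|$.

If $\kappa=0$, then by (5) both sides tend to $\infty$ inside one horizontal half-strip. So the angle is $0$.

The angle at $\tau(0)$ is therefore $\pi|1-t_1-t_3|$. The other two angles follow by the symmetry in Step 2.

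## 5. End of the proof of Theorem A

Continue $\tau$ across $(0,1)$. By the reflection principle, it maps the lower half-plane biholomorphically onto the mirror image of $T$ in one of its sides. The function $\|d\tau\|^2$ is the Jacobian of $\tau$ for hyperbolic area. So Theorem B shows that the exponents of $H_\chi$ are $\pm\ell$, with
$$\ell=\frac1{2\pi}\int_B\|d\tau\|^2\,dA=\frac{2\operatorname{area}(T)}{2\pi}=\frac{\operatorname{area}(T)}{\pi}.$$

To evaluate this, put $\kappa_j=1-t_j-t_3$ for $j=1,2,4$. By (1),
$$\kappa_1+\kappa_2+\kappa_4=1-2t_3,$$
and changing the sign of $\kappa_j$ in this sum gives $2t_j-1$. So the eight sums $\pm\kappa_1\pm\kappa_2\pm\kappa_4$ are the numbers $\pm(1-2t_j)$ for $1\le j\le4$. The largest of them is $|\kappa_1|+|\kappa_2|+|\kappa_4|$. The area of $T$ is $\pi$ minus its angle sum, and therefore
$$\frac{\operatorname{area}(T)}{\pi}=1-\max_j|1-2t_j|=2\min_j\min(t_j,1-t_j).\qquad∎$$

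**Remark on terminology.** In [W] a Schwarz triangle map is defined as a ratio of two independent solutions of a hypergeometric equation. We did not need that description, but $\tau$ satisfies it too. Put $a=t_1+t_2+t_3-1$, $b=t_3$ and $c=t_1+t_3$. Then
$$\lambda(\lambda-1)\Phi_{\lambda\lambda}+\bigl((a+b+1)\lambda-c\bigr)\Phi_\lambda+ab\,\Phi=-b\,\frac{\partial}{\partial z}\left(\frac{z(z-1)}{z-\lambda}\,\Phi\right),$$
since both sides equal
$$b\,\Phi\left(a+\frac{(a+b+1)\lambda-c}{z-\lambda}+\frac{(b+1)\lambda(\lambda-1)}{(z-\lambda)^2}\right).$$
Integrating this classical identity over a cycle shows that every period of $\omega_\lambda$ solves the hypergeometric equation with parameters $a,b,c$. The map $\tau$ is a ratio of two such solutions, and they are independent because $\tau$ is nonconstant.
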